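\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{Rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\begin{document}

\title{Block Coordinate Descent Attains The Secrecy Capacity Of MIMO Broadcasting With Wireless Information And Power Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers a MIMO system in which a transmitter sends confidential data to an information receiver and must deliver a prescribed power to an energy receiver that may eavesdrop. The inexact block coordinate descent (IBCD) algorithm of Shi \emph{et al.} for this system was known only to have Karush-Kuhn-Tucker (KKT) limit points, although it appeared globally optimal in simulations. We prove that, with artificial noise and an arbitrarily small proximal term, it converges to the secrecy capacity from every nonsingular feasible starting point, whether or not the channel is degraded. The proximal term is unnecessary in several main cases, including the ordinary wiretap channel. We also find the number of streams that rules out spurious optima. Let $r$ be the number of nonnegative eigenvalues of the difference of the two channel Gram matrices. With $d\geq r$ streams, every second-order stationary point attains the secrecy capacity. This can fail for every $2\leq d<r$, and it can fail at full rank if artificial noise is not allowed. Finally, we show that a single semidefinite program yields a capacity-achieving design to any relative accuracy, and we give a closed-form design within $\log_2 3$ bits per stream of the optimum for any $d$.
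\end{abstract}

\section{Introduction}
Radio signals carry energy as well as information, and wireless information and power transfer (WIPT) uses one transmission to deliver both \cite{ZH}. The two purposes conflict when the data are confidential. An energy receiver (ER) needs a strong signal, and a strong signal makes it a good eavesdropper. The transmitter must therefore shape its beams, and possibly add artificial noise (AN), so that the information receiver (IR) keeps an advantage.

Liu \emph{et al.} \cite{LZC} solved this design problem for single-antenna receivers. Shi \emph{et al.} \cite{Shi} posed the secrecy rate maximization (SRM) problem with an energy harvesting (EH) constraint and multiple antennas at all nodes. Without AN, they solved it globally for one stream and for degraded full-stream channels. For the general case, with or without AN, they proposed the IBCD algorithm, which builds on the WMMSE method \cite{Chr,WMMSE}. They proved that its limit points are KKT points, and observed that different initializations gave the same rate. Banawan and Ulukus \cite{BU} later showed that the AN-aided problem with unrestricted stream number has the secrecy capacity as its value. Their expression is a nonconvex program.

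More is known without the EH constraint. The capacity was found in \cite{KW,OH,LS}. Loyka \emph{et al.} \cite{LC,DLL} computed it by saddle-point methods. Mukherjee \emph{et al.} \cite{MOT} gave a conic reformulation for degraded channels, and used minimax or local methods otherwise. The closest result to ours is \cite{MKJ}: under a total power constraint alone, the KKT conditions in the \emph{covariance matrix} are sufficient for optimality. Related uniqueness results appear in \cite{LNY}. For discrete wiretap channels, Salek and Hayashi \cite{SH} recently proved convergence of an Arimoto-Blahut iteration, whose limit need not be even locally optimal.

These results do not show that IBCD finds the optimum, for three reasons. The algorithm works on the beamformer, whose KKT conditions are weaker than those of the covariance because a stream with zero power stays switched off. A limit on the number of streams creates true local maxima. Moreover, under an EH constraint even the covariance KKT conditions are not sufficient, as we show by example.

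This paper proves that AN and enough streams remove these obstacles. First, we write the capacity as an integral of semidefinite programs (SDPs), which extends the convex reformulations of \cite{Shi,MOT} to nondegraded channels. Then, we show that the AN-aided problem has no spurious second-order stationary point once $d\geq r$, and that this threshold is sharp. Our main result, Theorem \ref{thm:main}, shows that the IBCD iterates converge to a capacity-achieving design. The key observation is that IBCD multiplies each beamformer by a matrix that has an eigenvalue larger than one whenever a useful direction is unused. A nonsingular starting point cannot avoid that direction, so the power budget forces the limit to be optimal.

Several tools are borrowed. Our optimality certificate uses channel enhancement \cite{WSS,LS,BU}. The use of a spare column as an ascent direction comes from low-rank optimization \cite{JBAS}, and full-rank initialization plays a similar role in gradient flows for convex objectives \cite{BC}. Convergence of the whole sequence follows the {\L}ojasiewicz method \cite{Loj,AB,BP}. Integrals of estimation error matrices were applied to the wiretap channel in \cite{BLPS}, and the passage from an integral to an SDP by quadrature follows \cite{FSP}.

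Section II formulates the problem. Section III gives the convex solution, and Section IV treats local optimality and the IBCD algorithm. Section V presents two counterexamples, and Section VI concludes. The remaining proofs are in the appendices.

\emph{Notations}: $\|\cdot\|$ is the Frobenius norm, logarithms are natural, and $\log^+x=\max(\log x,0)$. The inertia of a Hermitian matrix lists its numbers of positive, zero and negative eigenvalues. For $S,X\succeq0$ we write
\[
S[X]\triangleq S(I+XS)^{-1}=S^{1/2}(I+S^{1/2}XS^{1/2})^{-1}S^{1/2}.
\]

\section{System Model And Problem Formulation}
We use the model of \cite{Shi}. The transmitter, IR and ER have $N$, $N_I$ and $N_E$ antennas. The received signals are $y_I=H_Ix+n_I$ and $y_E=H_Ex+n_E$, with white Gaussian noise of unit variance. The input is $x=Vs+V_Es_E$. Here $V\in\C^{N\times d}$ carries $d$ data streams, $V_E\in\C^{N\times N}$ carries AN, and $s,s_E$ are independent standard Gaussian vectors. Put
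\[
A=H_I^HH_I,\qquad B=H_E^HH_E,\qquad \Delta=A-B,\qquad \beta=\lambda_{\max}(B),
\]
and $X=VV^H$, $Z=V_EV_E^H$, $K=X+Z$. The secrecy rate is
\[
R(X,Z)=f(X+Z)-f(Z),\qquad f(K)\triangleq\log\det(I+AK)-\log\det(I+BK).
\]
Let $P$ be the power budget and $E$ the normalized EH target. The admissible covariances form the set $\cK=\{K\succeq0:\Tr K\leq P,\ \Tr(BK)\geq E\}$. The SRM problem is
\begin{equation}\label{eq:P}
\max_{V,V_E}\ R(VV^H,V_EV_E^H)\quad{\rm s.t.}\quad VV^H+V_EV_E^H\in\cK .
\end{equation}
Let $C_s$ denote its value for $d=N$. By \cite[Theorem 1]{BU}, stated there for real channels, $C_s$ is the secrecy capacity under the two constraints. We use this fact only to name $C_s$.

We assume that $0<E<\beta P$ and that $E/P$ is not an eigenvalue of $B$. This excludes only finitely many positive feasible targets. All results also hold when the EH constraint is absent, in which case its multiplier $\mu$ below is zero.

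The central parameter is
\[
r\triangleq\text{the number of nonnegative eigenvalues of }\Delta .
\]
Directions in the null space of $A+B$ reach neither receiver and may be deleted from the model. After that, $\Delta$ is negative definite on the null space of $H_I$, so $r\leq N_I$. Thus the usual choice $d=N_I$ satisfies $d\geq r$.

\section{Secure Beamforming Design: Global Solution By Convex Programming}
In this section we show that $C_s$ is the value of a convex problem for every channel. We begin with three algebraic facts.

\begin{lemma}\label{lem:alg}
Let $S,T,X,Z\succeq0$.
\begin{itemize}
\item[1)] $S[X+Z]=(S[Z])[X]\preceq S[Z]$, and $\det(I+S(X+Z))=\det(I+SZ)\det(I+S[Z]X)$.
\item[2)] $S[X]-T[X]$ has the same inertia as $S-T$. In particular, $S[X]\succeq T[X]$ if and only if $S\succeq T$.
\item[3)] If $D\succeq0$ and $DX=0$, then $(S+D)[X]=S[X]+D$ and $\det(I+(S+D)X)=\det(I+SX)$.
\end{itemize}
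\end{lemma}

The proof is in Appendix A. By Fact 1),
\begin{equation}\label{eq:R}
R(X,Z)=\log\det(I+A[Z]X)-\log\det(I+B[Z]X).
\end{equation}

\subsection{An integral formula}
For $K\succeq0$, let $\gamma_1\geq\dots\geq\gamma_N$ be the generalized eigenvalues of the pair $(I+K^{1/2}AK^{1/2},\,I+K^{1/2}BK^{1/2})$. Define $C_d(K)=\sum_{i\leq d}\log^+\gamma_i$ and $C(K)=C_N(K)$. For $t\in[0,1]$, define
\[
H_t=\begin{bmatrix}\sqrt t\,H_I\\ \sqrt{1-t}\,H_E\end{bmatrix},\qquad A_t=H_t^HH_t=B+t\Delta .
\]

\begin{prop}\label{prop:int}
Over all $X$ with $0\preceq X\preceq K$ and $\rank X\leq d$,
\begin{equation}\label{eq:split}
\max_X R(X,K-X)=\max_X f(X)=C_d(K),
\end{equation}
and both maximizers are given by one generalized eigen-decomposition. If $d\geq r$, then $C_d(K)=C(K)$. Moreover,
\begin{equation}\label{eq:int}
C(K)=\int_0^1\max\{\Tr(\Delta Y):0\preceq Y\preceq K[A_t]\}\,dt .
\end{equation}
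\end{prop}

The proof is in Appendix B. For $d=N$, \eqref{eq:split} is known \cite{BLPS,LLPS}. The benefit of \eqref{eq:int} is that, by the Schur complement, $Y\preceq K[A_t]$ is the linear matrix inequality
\begin{equation}\label{eq:lmi}
\begin{bmatrix}K-Y&KH_t^H\\ H_tK&I+H_tKH_t^H\end{bmatrix}\succeq0 .
\end{equation}
Hence $C$ is concave and $C_s=\max_{K\in\cK}C(K)$. In particular, $f=C$ is concave when $A\succeq B$.

\subsection{A single semidefinite program}
Let $J\geq0$ be an integer with $2^J\geq P\lambda_{\max}(A)$. Divide $[0,1]$ into $[0,2^{-J}]$ and the intervals $[2^{-j},2^{-j+1}]$, $1\leq j\leq J$. Place the $m$-point Gauss-Legendre rule on each interval, and let $(t_l,w_l)$ be the resulting $m(J+1)$ nodes and weights.

\begin{theorem}\label{thm:sdp}
Let $\hat K$ be part of an optimal solution of the SDP
\[
\max_{K\in\cK,\ Y_l\succeq0}\ \sum_l w_l\Tr(\Delta Y_l)\quad{\rm s.t.}\quad \eqref{eq:lmi}\text{ holds with }(Y,t)=(Y_l,t_l)\text{ for all }l .
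\]
For every $d\geq r$, splitting $\hat K$ by \eqref{eq:split} gives a feasible point of \eqref{eq:P} with rate at least $(1-9^{-m})^2C_s$.
\end{theorem}

The proof is in Appendix B. Relative accuracy $\epsilon$ thus requires $O((J+1)\log(1/\epsilon))$ blocks, where $J$ is logarithmic in the signal-to-noise ratio.

\section{Secure Beamforming Design: Global Solution By Block Coordinate Descent}
We now work directly with the nonconvex problem \eqref{eq:P}. Write $V_1=V$, $V_2=V_E$, $\xi=[V_1,V_2]$ and $e(\xi)=\Tr(\xi^HB\xi)$. The constraints read $\|\xi\|^2\leq P$ and $e(\xi)\geq E$. For multipliers $\lambda,\mu\geq0$, define
\begin{equation}\label{eq:D}
M=\lambda I-\mu B,\qquad D_1=M-A[K]+B[K],\qquad D_2=D_1+A[Z]-B[Z].
\end{equation}
The gradients of the Lagrangian $R+\lambda(P-\Tr K)+\mu(\Tr(BK)-E)$ in $X$ and $Z$ are $-D_1$ and $-D_2$. A feasible $\xi$ is therefore a KKT point if and only if, for some $\lambda,\mu\geq0$,
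\[
D_1V_1=0,\qquad D_2V_2=0,\qquad \lambda(P-\|\xi\|^2)=\mu(e(\xi)-E)=0 .
\]
We call it \emph{second-order stationary} if, in addition, the Hessian of the Lagrangian in $\xi$ is negative semidefinite on the directions tangent to all active constraints.

The gradients of the active constraints are always linearly independent. Indeed, $B\xi\neq0$ because $E>0$. If both constraints are active and $B\xi=b\xi$, then $b=E/P$ is an eigenvalue of $B$, which we have excluded. Hence multipliers are unique, and every local maximizer is second-order stationary.

\subsection{The stream threshold}
\begin{lemma}\label{lem:cert}
Let $\xi$ be a KKT point of \eqref{eq:P} with $D_2\succeq0$.
\begin{itemize}
\item[1)] If $D_1\succeq0$, then $R(X,Z)=C_s$ and $\rank V\leq r$.
\item[2)] If $\rank V\geq r$, then $D_1\succeq0$.
\end{itemize}
\end{lemma}

\begin{theorem}\label{thm:land}
If $d\geq r$, every second-order stationary point of \eqref{eq:P}, and hence every local maximizer, attains $C_s$. Conversely, for all integers $2\leq d<r$, there is a channel with that value of $r$ for which \eqref{eq:P} has a local maximizer that is not global.
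\end{theorem}

The lemma and the first claim are proved in Appendix C, and the converse is Example 1 of Section V. The threshold does not depend on $P$ or $E$. For generic channels with $N=4$ and $N_I=N_E=2$, as simulated in \cite{Shi}, we have $r=2$. Two streams thus already rule out spurious local maxima there.

\subsection{Global convergence of the IBCD algorithm}
Let $\xi^k$ be the current iterate, with covariances $X^k,Z^k,K^k$ and rate $R^k$. The IBCD algorithm \cite[Section IV-B]{Shi} first updates its auxiliary WMMSE variables in closed form. Substituting these updates into its objective gives the concave quadratic function\footnote{In the notation of \cite{Shi}, the updates satisfy $H_I^HU_1W_1=A[Z]V$, $H_I^HU_1W_1U_1^HH_I=A[Z]-A[K]$, $H_E^HU_2W_2=BV_E$, $H_E^HU_2W_2U_2^HH_E=B-B[Z]$ and $H_E^HW_3H_E=B[K]$.}
\[
g_k(\xi)=c_k+2\Re\Tr(V_1^HA[Z^k]V_1^k)+2\Re\Tr(V_2^HBV_2^k)-\sum_{j=1}^2\Tr(V_j^H\Theta_j^kV_j),
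\]
where $c_k$ is a constant and
\[
\Theta_1^k=A[Z^k]-A[K^k]+B[K^k]\succeq0,\qquad \Theta_2^k=\Theta_1^k+B-B[Z^k]\succeq0 .
\]
By \cite[Lemma IV.1]{Shi}, $g_k$ is a lower bound on the secrecy rate and $g_k(\xi^k)=R^k$. The next iterate $\xi^{k+1}$ is any solution of
\begin{equation}\label{eq:sub}
\max_\xi\ g_k(\xi)-\rho\|\xi-\xi^k\|^2\quad{\rm s.t.}\quad\|\xi\|^2\leq P,\quad 2\Re\Tr(\xi^HB\xi^k)\geq E+e(\xi^k).
\end{equation}
The algorithm of \cite{Shi} is the case $\rho=0$. We allow any fixed proximal weight $\rho\geq0$, which does not change the cost of an iteration.

Let $\lambda^k,\mu^k$ be multipliers of \eqref{eq:sub}, and let $D_j^k$ be \eqref{eq:D} evaluated at $(\xi^k,\lambda^k,\mu^k)$. The first-order condition of \eqref{eq:sub} is
\begin{equation}\label{eq:mult}
\Psi_j^kV_j^{k+1}=\Phi_j^kV_j^k,\qquad j=1,2,
\end{equation}
where
\[
\Psi_j^k=\Theta_j^k+(\lambda^k+\rho)I,\qquad\Phi_1^k=A[Z^k]+\mu^kB+\rho I,\qquad \Phi_2^k=(1+\mu^k)B+\rho I .
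\]
Comparison with \eqref{eq:D} gives the identity on which the analysis rests:
\begin{equation}\label{eq:key}
\Psi_j^k-\Phi_j^k=D_j^k .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\xi^0$ be feasible. If $\rho=0$, assume also that $R^0>0$. Then, for any $d$, the whole sequence $\xi^k$ converges to a KKT point $\xi^*$ of \eqref{eq:P}, and its rate $R^*$ satisfies $R^*-R^k=o(1/k)$. If $V_E^0$ is nonsingular, then
\[
R^*=C_s\qquad\text{and}\qquad\rank V^*\leq r
\]
in each of the following cases:
\begin{itemize}
\item[a)] $\rho>0$, $d=N$, and $V^0$ is nonsingular;
\item[b)] $\rho=0$, $d=N$, $V^0$ is nonsingular, and $H_I$ has full column rank;
\item[c)] $\rho=0$, the EH constraint is absent, and $\rank(H_IV^0)=\rank H_I$;
\item[d)] $\rank V^*\geq r$.
\end{itemize}
\end{theorem}

The proof is in Appendix D. Case a) places no restriction on the channels, and it holds for every nonsingular start rather than almost every one. Since the limit has rank at most $r$, an eigen-decomposition of $X^*$ solves \eqref{eq:P} for \emph{every} $d\geq r$. Using a square $V$ does not change the order of complexity, because $V_E$ is already square.

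Cases b)--d) cover the unmodified algorithm. For example, with $d=r$, any run in which no stream dies out is globally optimal. When $\rho=0$, $H_I$ is column-rank deficient and the EH constraint is present, d) is our only guarantee. In that case a step with $\mu^k=0$ can lower the rank of $V$, which the proximal term prevents. The constant in the $o(1/k)$ estimate depends on the instance and on $\xi^0$.

Deleting the block $V_E$ gives the AN-free algorithm of \cite[Table II]{Shi}.

\begin{cor}\label{cor}
Run the AN-free algorithm under a), b) or c), with a feasible start and with $R^0>0$ if $\rho=0$. Its limit attains $C_s$ if $A\succeq B$, or if the limiting multipliers satisfy $\lambda^*\geq\mu^*\beta$. In particular, on the ordinary MIMO wiretap channel, the unmodified algorithm with $d\geq N_I$ converges to the secrecy capacity from every feasible start with positive rate and $\rank(H_IV^0)=\rank H_I$.
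\end{cor}

\subsection{Fewer streams than the threshold}
When $d<r$, the starting point matters. The following design provides a guarantee, which the monotone IBCD iteration then preserves. Put
\[
W=\frac1PI+\frac{\beta I-B}{\beta P-E},\qquad K_0=(dW)^{-1},
\]
omitting the second term of $W$ if there is no EH constraint. Let $X_0$ be the maximizer of $f$ in \eqref{eq:split} for $K=K_0$. Let $u$ be a unit eigenvector of $B$ for the eigenvalue $\beta$, and put $K_1=X_0+(P-\Tr X_0)uu^H$.

\begin{prop}\label{prop:gap}
For any $d$, splitting $K_1$ by \eqref{eq:split} gives a feasible point of \eqref{eq:P} whose rate is within $d\log3$ of the optimal value.
\end{prop}

The proof is in Appendix E.

\section{Numerical Examples}
In this section we show that neither the stream threshold nor AN can be dispensed with. Both examples are exact and use the same test for local optimality.

Let $A=\diag(A_0,aI)$ and $B=\diag(B_0,bI)$ with $A_0\succeq B_0$, and partition the rows of $V$ accordingly into $V'$ and $V''$. Let $L(V)=f(VV^H)-\Tr(MVV^H)$. Expanding $\log\det(I+V^HAV)$ and $\log\det(I+V^HBV)$ in $V''$ gives
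\begin{gather*}
L(V)=L_0(V'V'^H)+\Tr(V''\Gamma V''^H)+O(\|V''\|^4),\\
\Gamma=a(I+V'^HA_0V')^{-1}-b(I+V'^HB_0V')^{-1}-(\lambda-\mu b)I .
\end{gather*}
Here $L_0$ is the corresponding Lagrangian of the channel $(A_0,B_0)$ as a function of the covariance, and it is concave. Suppose that a feasible $V$ satisfies $V''=0$, $\nabla L_0=0$, $\Gamma\prec0$ and complementary slackness. Then $V$ locally maximizes $L$, and so it is a local maximizer of the AN-free problem.

If also $D_2\succ0$, then $[V,0]$ is a local maximizer of \eqref{eq:P}. Indeed, near this point, adding $Z$ changes the Lagrangian by $-\Tr(D_2Z)+O(\|Z\|^2)$, where $D_2$ is evaluated at $(X,0)$ and is continuous in $X$.

\subsection{Example 1: too few streams}
Let $2\leq d<r=N$, $P=d$ and $E=1$. Take $A_0=2cI_d$, $B_0=cI_d$, $a=2/3$ and $b=0$, with $c\geq4$. At $V'=I_d$, $V''=0$, choose $\mu=0$ and $\lambda=c/((1+c)(1+2c))$. Then $\nabla L_0=0$, and
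\[
\Gamma=\frac{1}{1+2c}\Big(\frac23-\frac{c}{1+c}\Big)I\prec0,\qquad D_2=\diag(cI_d,\lambda I)\succ0 .
\]
This point is a local maximizer of \eqref{eq:P}, with rate below $d\log2$.

Now spread a total power of $1/4$ equally over $d-1$ coordinates of the first block, and put power $d-1/4$ on one coordinate of the second block. This uses $d$ streams and is feasible. As $c\to\infty$, its rate tends to at least $(d-1)\log2+\log(13/6)>d\log2$. So the local maximizer is not global for large $c$. For $d=2$ and $c=100$, the two rates are about $\log3.96$ and $\log4.25$.

\subsection{Example 2: no artificial noise}
Let $d=N=3$, $P=2$, $E=10$, and
\[
A=\diag(1,20,900),\qquad B=\diag(0,10,1000).
\]
At $V=\diag(1,1,0)$ both constraints are active. With $\lambda=1/2$ and $\mu=211/4620$, we have $\nabla L_0=0$ and
\[
\Gamma=\diag\Big(-550,\ \frac{900}{21}-\frac{1000}{11},\ -100\Big)+\Big(1000\mu-\frac12\Big)I\prec0,
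\]
since $1000\mu-1/2<46$ and the middle entry is below $-48$. Thus $V$ is a local maximizer of the AN-free problem, with rate $\log(42/11)<\log3.82$. It also satisfies the covariance KKT conditions, since $D_1=\diag(0,0,100.5-1000\mu)\succeq0$. Yet $X=\diag(1.49,0.5,0.01)$ is feasible and has rate $\log4.15$.

The sufficiency result of \cite{MKJ} therefore does not extend to the EH constraint. With AN the trap disappears: the last diagonal entry of $D_2$ is $1/2-1000\mu<0$, so noise on the third antenna is an ascent direction.

\section{Conclusions}
This paper has shown that AN-aided secure MIMO beamforming with an EH constraint, although nonconvex, can be solved globally by a local method. With at least $r$ streams, all local maxima attain the secrecy capacity, and this threshold is sharp. The IBCD algorithm with any positive proximal weight converges to the capacity from every nonsingular feasible start, and a single SDP reaches the same rate to any accuracy. Two questions remain open. One is whether the unmodified algorithm succeeds from almost every start whenever $d\geq r$. The other is whether its iteration count is polynomial in the problem size.

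\appendices
\section{The Proof of Lemma \ref{lem:alg}}
Fact 1) follows from
\[
I+XS[Z]=(I+(X+Z)S)(I+ZS)^{-1}
\]
and from $T[X]\preceq T$ for every $T\succeq0$.

For Fact 2), since $S[X]=(I+SX)^{-1}S$, we have
\[
S[X]-T[X]=(I+SX)^{-1}(S-T)(I+XT)^{-1}.
\]
The Hermitian matrix $S[sX]-T[sX]$ thus has constant rank for $s\in[0,1]$. By continuity, it has constant inertia.

For Fact 3), $DX=XD=0$ gives $I+X(S+D)=I+XS$ and $D(I+XS)^{-1}=D$. Both claims follow.

\section{The Proofs of Proposition \ref{prop:int} and Theorem \ref{thm:sdp}}
Differentiating $\log\det(I+A_tK)$ in $t$ gives
\[
f(K)=\int_0^1\Tr(\Delta K[A_t])\,dt .
\]
Let $0\preceq X\preceq K$ with $\rank X\leq d$, and let $Z=K-X$. Then $R(X,Z)$ and $f(X)$ both have the form $\int_0^1\Tr(\Delta Y_t)\,dt$, with $Y_t=K[A_t]-Z[A_t]$ and $Y_t=X[A_t]$ respectively. By Fact 2), in both cases $0\preceq Y_t\preceq K[A_t]$ and $\rank Y_t\leq d$.

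Under these constraints, the maximum of $\Tr(\Delta Y)$ is the sum of the positive parts of the $d$ largest eigenvalues of $\Delta K[A_t]$. Put $\hat A=I+K^{1/2}AK^{1/2}$ and $\hat B=I+K^{1/2}BK^{1/2}$. The eigenvalues of $\Delta K[A_t]$ are those of $((1-t)\hat B+t\hat A)^{-1}(\hat A-\hat B)$, namely
\begin{equation}\label{eq:eig}
\frac{\gamma_i-1}{1+t(\gamma_i-1)},\qquad i=1,\dots,N .
\end{equation}
This expression increases with $\gamma_i$ and integrates to $\log\gamma_i$. Hence both maxima in \eqref{eq:split} are at most $C_d(K)$. Taking $d=N$ proves \eqref{eq:int}.

For attainment, choose a basis of generalized eigenvectors of $(\hat A,\hat B)$. For an index set $\mathcal S$, let $U$ be an orthonormal basis of the span of the eigenvectors indexed by $\mathcal S$, and put $K_{\mathcal S}=K^{1/2}UU^HK^{1/2}\preceq K$. Then
\[
f(K_{\mathcal S})=\log\frac{\det(U^H\hat AU)}{\det(U^H\hat BU)}=\sum_{i\in\mathcal S}\log\gamma_i .
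\]
Take $\mathcal S=\{i\leq d:\gamma_i>1\}$. Then $X=K_{\mathcal S}$ attains the second maximum in \eqref{eq:split}, and $X=K-K_{\mathcal S^c}$ attains the first. Both have rank at most $|\mathcal S|$. Since $\hat A-\hat B=K^{1/2}\Delta K^{1/2}$ has at most $r$ positive eigenvalues, at most $r$ of the $\gamma_i$ exceed one. This proves the proposition.

We turn to the theorem. For fixed $K\in\cK$, let $Q(K)$ be the maximum of the SDP objective over the $Y_l$. By \eqref{eq:eig}, $Q(K)$ is the quadrature rule applied to $\sum_{\gamma_i>1}1/(t+a_i)$, where $a_i=1/(\gamma_i-1)$. The exact integral is $C(K)$. Since $\gamma_i\leq1+P\lambda_{\max}(A)$, we have $a_i\geq2^{-J}$.

On an interval with midpoint $t_0$, the quantity $x=(t_0-t)/(t_0+a_i)$ satisfies $|x|\leq1/3$, and
\[
\frac1{t+a_i}=\frac{1+x+\dots+x^{2m-1}}{t_0+a_i}+\frac{x^{2m}}{t+a_i}.
\]
The rule has positive weights and is exact on the first term. The second term lies between $0$ and $\eta/(t+a_i)$, where $\eta=9^{-m}$. Hence $-\eta C(K)\leq Q(K)-C(K)\leq\eta Q(K)$. If $K^*$ maximizes $C$ on $\cK$, then
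\[
C(\hat K)\geq(1-\eta)Q(\hat K)\geq(1-\eta)Q(K^*)\geq(1-\eta)^2C_s .
\]

\section{The Proofs of Lemma \ref{lem:cert} and Theorem \ref{thm:land}}
By \eqref{eq:D} and Fact 2), the matrix $D_2-D_1=A[Z]-B[Z]$ has exactly $N-r$ negative eigenvalues. Consequently,
\begin{equation}\label{eq:dim}
\text{any subspace on which $D_2-D_1$ is positive semidefinite has dimension at most $r$.}
\end{equation}

\emph{Part 1) of the lemma.} Define the enhanced channel $\tilde A=B+D_2$, and let $\tilde f$ be $f$ with $A$ replaced by $\tilde A$. Since $\tilde A\succeq B$, the function $\tilde f$ is nonnegative and concave. Because $D_2Z=0$, Fact 3) gives $\tilde f(Z)=0$ and
\begin{equation}\label{eq:enh}
\tilde A[Z]=B[Z]+D_2=A[Z]+D_1 .
\end{equation}
So $\tilde A\succeq A$ by Fact 2). Because $D_1X=0$, Facts 1) and 3) together with \eqref{eq:enh} give
\begin{align*}
\nabla\tilde f(K)&=\tilde A[K]-B[K]=A[K]+D_1-B[K]=M,\\
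\tilde f(K)&=\tilde f(K)-\tilde f(Z)=\log\det(I+A[Z]X)-\log\det(I+B[Z]X)=R(X,Z).
\end{align*}
Let $X',Z'\succeq0$ with $K'=X'+Z'\in\cK$. Using \eqref{eq:R} and $\tilde A[Z']\succeq A[Z']$, we obtain
\[
R(X',Z')\leq\tilde f(K')-\tilde f(Z')\leq\tilde f(K')\leq\tilde f(K)+\Tr(M(K'-K))\leq R(X,Z).
\]
The last step uses complementary slackness. Thus $R(X,Z)=C_s$. Applying \eqref{eq:dim} to the range of $V$ gives $\rank V\leq r$.

\emph{Part 2) of the lemma.} Suppose that $w^HD_1w<0$. Since $D_1V=0$, the vector $w$ lies outside the range of $V$, and $D_1$ is negative semidefinite on the span of $w$ and the columns of $V$. On this span $D_2-D_1$ is positive semidefinite. Its dimension is at least $r+1$, which contradicts \eqref{eq:dim}.

\emph{The first claim of the theorem.} Let $\xi$ be second-order stationary, and suppose that $V_jc=0$ for a unit vector $c$. For any $w$, replacing $V_j$ by $V_j+\epsilon wc^H$ changes $V_jV_j^H$ by exactly $\epsilon^2ww^H$. This direction is tangent to both constraints, and the second derivative of the Lagrangian along it is $-2w^HD_jw$. Hence $D_j\succeq0$ whenever the columns of $V_j$ are dependent.

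The square matrix $V_2$ is either singular, so that $D_2\succeq0$, or nonsingular, so that $D_2V_2=0$ gives $D_2=0$. The matrix $V_1$ either has dependent columns, so that $D_1\succeq0$, or has rank $d\geq r$, so that $D_1\succeq0$ by Part 2). Part 1) completes the proof.

\section{The Proofs of Theorem \ref{thm:main} and Corollary \ref{cor}}
Put $\delta_j^k=V_j^{k+1}-V_j^k$ and $\delta^k=\xi^{k+1}-\xi^k$. The proof has five steps.

\emph{\underline{Step 1: the iterates are feasible and the multipliers are bounded.}} If $\xi^k$ is feasible for \eqref{eq:P}, it is feasible for \eqref{eq:sub}. Moreover,
\begin{equation}\label{eq:slack}
e(\xi^{k+1})-E=\big[2\Re\Tr((\xi^{k+1})^HB\xi^k)-e(\xi^k)-E\big]+e(\delta^k)\geq0,
\end{equation}
so $\xi^{k+1}$ is feasible for \eqref{eq:P}.

For any feasible $\xi$,
\[
2\sqrt P\,\|B\xi\|\geq2\|\xi\|\|B\xi\|\geq2e(\xi)\geq E+e(\xi).
\]
Equality throughout would force $\|\xi\|^2=P$, $e(\xi)=E$ and $B\xi=(E/P)\xi$, which is excluded. By compactness, the two ends differ by a uniform positive margin. Hence, for a fixed $s<1$ close to one, the point $s\sqrt P\,B\xi^k/\|B\xi^k\|$ satisfies both constraints of \eqref{eq:sub} with slack at least some $\sigma>0$ independent of $k$. (Without the EH constraint, use the point $0$.)

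By Slater's condition, multipliers exist. Evaluating the Lagrangian of \eqref{eq:sub} at this point shows that $(\lambda^k+\mu^k)\sigma$ is at most the oscillation of the objective of \eqref{eq:sub} on the ball $\|\xi\|^2\leq P$. This oscillation is bounded uniformly in $k$.

\emph{\underline{Step 2: each iteration gives sufficient ascent.}} The Lagrangian $\ell_k$ of \eqref{eq:sub} has quadratic part $-\sum_j\Tr(V_j^H\Psi_j^kV_j)$ and is maximized at $\xi^{k+1}$. Complementary slackness gives $R^{k+1}\geq g_k(\xi^{k+1})\geq\ell_k(\xi^{k+1})$, and feasibility gives $\ell_k(\xi^k)\geq R^k$. Therefore
\begin{equation}\label{eq:asc}
R^{k+1}-R^k\geq\sum_j\Tr((\delta_j^k)^H\Psi_j^k\delta_j^k).
\end{equation}
So $R^k$ increases to a finite limit $R^*$. By \eqref{eq:mult} and \eqref{eq:key},
\begin{equation}\label{eq:res}
D_j^kV_j^k=-\Psi_j^k\delta_j^k .
\end{equation}
This tends to zero by \eqref{eq:asc}, because the matrices $\Psi_j^k\succeq0$ are bounded.

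We claim that $\Psi_j^k\succeq\kappa I$ for some $\kappa>0$ and all large $k$. Since $\Psi_j^k\succeq(\lambda^k+\rho)I$, only $\rho=0$ needs proof. Suppose that $\lambda^k\to0$ along a subsequence, and pass to a further subsequence on which $(\xi^k,\mu^k)$ converges. At the limit $D_1V=0$ and $\lambda=0$, so
\[
V^H(A[K]-B[K])V=-\mu V^HBV\preceq0 .
\]
Fact 1) and the matrix inversion lemma give $V^HA[K]V=I-(I+V^HA[Z]V)^{-1}$, and likewise for $B$. It follows that $V^HA[Z]V\preceq V^HB[Z]V$. By \eqref{eq:R}, $R^*\leq0$, which contradicts $R^*\geq R^0>0$. The claim holds, and for large $k$,
\begin{equation}\label{eq:asc2}
R^{k+1}-R^k\geq\kappa\|\delta^k\|^2 .
\end{equation}

\emph{\underline{Step 3: the iterates and the multipliers converge.}} Define the real analytic function
\[
\Lambda(\xi,\lambda,\mu,s_1,s_2)=R(X,Z)+\lambda(P-\|\xi\|^2-s_1^2)+\mu(e(\xi)-E-s_2^2),
\]
omitting the last term if there is no EH constraint. Let $z^k=(\xi^{k+1},\lambda^k,\mu^k,s_1^k,s_2^k)$, where $s_1^k,s_2^k\geq0$ make both parentheses vanish. Then $\Lambda(z^k)=R^{k+1}$.

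The derivatives of $\Lambda$ in $\lambda$, $\mu$ and $s_1$ vanish at $z^k$, the last by complementary slackness. If $\mu^k>0$, the bracket in \eqref{eq:slack} is zero and $(s_2^k)^2=e(\delta^k)$. Hence the derivative $-2\mu^ks_2^k$ is $O(\|\delta^k\|)$. The gradient in $\xi$ is $O(\|\delta^k\|)$ when evaluated at $\xi^k$, by \eqref{eq:res}, and hence also at $\xi^{k+1}$, by smoothness. Thus $\|\nabla\Lambda(z^k)\|=O(\|\delta^k\|)$.

The {\L}ojasiewicz inequality \cite{Loj} states that, near any point $z$, a real analytic function satisfies $|\Lambda-\Lambda(z)|^\theta\leq c\|\nabla\Lambda\|$ for some $\theta\in(0,1)$ and $c>0$. The cluster points of $z^k$ form a compact set on which $\Lambda=R^*$. Cover it by finitely many such neighborhoods and take the largest $\theta$. With $\epsilon_k=R^*-R^k$, we obtain, for some $c_1>0$ and all large $k$,
\begin{equation}\label{eq:loj}
\epsilon_k^\theta\leq c_1\|\delta^{k-1}\| .
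\end{equation}

If $\epsilon_k=0$ for some large $k$, the sequence is constant from then on by \eqref{eq:asc2}. Otherwise, the concavity of $x^{1-\theta}$, \eqref{eq:asc2} and \eqref{eq:loj} give
\[
\epsilon_k^{1-\theta}-\epsilon_{k+1}^{1-\theta}\geq(1-\theta)\epsilon_k^{-\theta}(\epsilon_k-\epsilon_{k+1})\geq c_2\frac{\|\delta^k\|^2}{\|\delta^{k-1}\|}\geq c_2\big(2\|\delta^k\|-\|\delta^{k-1}\|\big)
\]
for some $c_2>0$. Summation shows that $\sum_k\|\delta^k\|<\infty$, so $\xi^k$ converges to some $\xi^*$. By \eqref{eq:loj}, the nonincreasing sequence $\epsilon_k^\theta$ is summable. Hence $\epsilon_k=o(k^{-1/\theta})=o(1/k)$.

By \eqref{eq:slack} and \eqref{eq:res}, every cluster point of $(\lambda^k,\mu^k)$ is a pair of KKT multipliers at $\xi^*$. That pair is unique, so the multipliers converge. Consequently $\Phi_j^k$, $\Psi_j^k$ and $D_j^k$ converge to limits $\Phi_j^*$, $\Psi_j^*\succ0$ and $D_j^*$.

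\emph{\underline{Step 4: a full-rank start forces $D_j^*\succeq0$.}} Fix $j$ and drop it from the notation. Say that $V$ \emph{covers} a subspace $\cR$ if no nonzero $x\in\cR$ satisfies $x^HV=0$. Equivalently, $\operatorname{range}(V)+\cR^\perp=\C^N$. We prove the following statement:
\begin{equation}\label{eq:claim}
\text{if every $\Phi^k$ has the same range $\cR$ and $V^0$ covers $\cR$, then $D^*\succeq0$.}
\end{equation}

First, every $V^k$ covers $\cR$. Suppose that $V^k$ does, so that $\Phi^kV^k$ has range $\cR$. Let $x\in\cR$ satisfy $x^HV^{k+1}=0$. By \eqref{eq:mult}, $x=\Phi^kV^kc=\Psi^kV^{k+1}c$ for some vector $c$. Then
\[
0=x^HV^{k+1}c=(V^{k+1}c)^H\Psi^k(V^{k+1}c).
\]
Since $\Psi^k\succeq0$, this gives $x=\Psi^kV^{k+1}c=0$.

For large $k$, we have $V^{k+1}=T^kV^k$, where $T^k=(\Psi^k)^{-1}\Phi^k$ converges to $T^*=(\Psi^*)^{-1}\Phi^*$. In the inner product $x^H\Psi^*y$, with norm $|\cdot|$, the map $T^*$ is self-adjoint and positive semidefinite. Suppose that $w^HD^*w<0$ for some $w$. By \eqref{eq:key}, $w^H\Phi^*w>w^H\Psi^*w$, so the largest eigenvalue $\tau$ of $T^*$ exceeds one. Let $\tau'\in[0,\tau)$ bound the other eigenvalues. Choose $\eta>0$ with $\tau-2\eta>\max(1,\tau'+2\eta)$. Choose $k_0$ so that, for $k\geq k_0$, the map $T^k$ is defined and is within $\eta$ of $T^*$ in the operator norm induced by $|\cdot|$.

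Write $x=x_u+x_s$, with $x_u$ in the eigenspace of $\tau$ and $x_s$ orthogonal to it. If $|x_s|\leq|x_u|$ and $k\geq k_0$, then
\[
|(T^kx)_u|\geq(\tau-2\eta)|x_u|,\qquad|(T^kx)_s|\leq(\tau'+2\eta)|x_u| .
\]
The cone $\{|x_s|\leq|x_u|\}$ is therefore invariant, and $|x_u|$ grows geometrically in it.

Take an eigenvector $x$ for $\tau$. Since $V^{k_0}$ covers $\cR$, we can write $x=V^{k_0}c+x'$ with $x'\in\cR^\perp$. Then $T^{k_0}x'=0$, so
\[
V^kc=T^{k-1}\cdots T^{k_0}x\qquad(k>k_0).
\]
The right side is unbounded, whereas $\|V^k\|^2\leq P$. This contradiction proves \eqref{eq:claim}.

\emph{\underline{Step 5: the limit is optimal.}} The range of $\Phi_2^k$ is $\C^N$ if $\rho>0$, and the range of $B$ if $\rho=0$. A nonsingular $V_E^0$ covers every subspace, so $D_2^*\succeq0$ by \eqref{eq:claim}.

In cases a) and b), $\Phi_1^k\succ0$ and $V^0$ covers $\C^N$. In case c), $\Phi_1^k=A[Z^k]$ has the range of $H_I^H$, and $V^0$ covers this range because $\rank(H_IV^0)=\rank H_I$. In all three cases, \eqref{eq:claim} gives $D_1^*\succeq0$. In case d), $D_1^*\succeq0$ by Part 2) of Lemma \ref{lem:cert}. Part 1) of that lemma now proves the theorem.

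\emph{The corollary.} Steps 1--4 apply unchanged with $Z=0$ and the block $V_2$ deleted. As in Step 5, they give $D_1^*\succeq0$. It remains to show that $D_2^*=D_1^*+\Delta\succeq0$, since Lemma \ref{lem:cert} then applies to $[V^*,0]$. This is clear if $A\succeq B$. If $\lambda^*\geq\mu^*\beta$, then $M^*\succeq0$, and Fact 3) gives
\[
(A+D_1^*)[X^*]=A[X^*]+D_1^*=B[X^*]+M^*\succeq B[X^*].
\]
By Fact 2), $A+D_1^*\succeq B$, as required. Without the EH constraint $\mu^*=0$, so the condition $\lambda^*\geq\mu^*\beta$ always holds.

\section{The Proof of Proposition \ref{prop:gap}}
Since $X_0\preceq K_0$ and $\rank X_0\leq d$, we have $\Tr(K_0^{-1}X_0)\leq d$, that is, $\Tr(WX_0)\leq1$. Hence $\Tr X_0\leq P$ and
\[
\Tr(BK_1)=\beta P-\Tr((\beta I-B)X_0)\geq E,
\]
so $K_1\in\cK$. By \eqref{eq:split}, the design has rate $C_d(K_1)\geq f(X_0)=C_d(K_0)$.

For the upper bound, \eqref{eq:split} shows that the optimal value of \eqref{eq:P} equals $f(X)$ for some $X\preceq K\in\cK$ of rank $q\leq d$. We may assume $q\geq1$. Every $K\in\cK$ satisfies $\Tr(WK)\leq2$. We can therefore write $X=U\Sigma U^H$, where $U^HK_0^{-1}U=I_q$, $\Sigma\succ0$ and $\Tr\Sigma\leq2d$.

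Put $A'=U^HAU$ and $B'=U^HBU$. Diagonalize $I+A'$ and $I+B'$ by a common congruence, take the larger of each pair of diagonal entries, and transform back. This defines a matrix $I+\tilde A$ with $\tilde A\succeq A'$ and $\tilde A\succeq B'$. Let $\tilde f$ be the function $f$ of the pair $(\tilde A,B')$. It is nondecreasing by Fact 2). By construction,
\[
\tilde f(I)=C(UU^H)=C_d(UU^H)\leq C_d(K_0),
\]
where the inequality follows from $UU^H\preceq K_0$ and \eqref{eq:split}. Using Fact 1) and $\tilde A[I]\preceq I$, we obtain
\[
f(X)\leq\tilde f(\Sigma)\leq\tilde f(I+\Sigma)\leq\tilde f(I)+\log\det(I+\Sigma)\leq C_d(K_0)+d\log3 .
\]
The last step is Jensen's inequality, applied to the eigenvalues of $\Sigma$ padded with $d-q$ zeros. This completes the proof.

\end{document}
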